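# Forking and alternating cycles in the free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a description of forking independence, over arbitrary parameters, in free groups of finite rank by means of relative JSJ decompositions. Perin and Sklinos stated such a description in terms of blocks and envelopes. We show that their condition is in general neither necessary nor sufficient, prove a corrected version, and recover the original when no cylinder of the JSJ tree has more than three edges.

## 1 Introduction

Nonabelian free groups are stable, by a theorem of Sela [Se2], and so they carry a canonical independence relation, forking independence. Perin and Sklinos undertook to describe it in group theoretic terms. In [PS1] they considered parameter sets which are free factors or lie in no proper free factor. In [PS2] they considered all parameter sets.

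Let $\mathbb F$ be a nonabelian free group of finite rank, let $A\subseteq\mathbb F$, and let $G$ be the smallest free factor containing $A$. A *normalized JSJ decomposition* $\Lambda$ of $\mathbb F$ is obtained from the pointed cyclic JSJ decomposition of $G$ relative to $A$ by adding trivially stabilized edges at the base vertex. The loops representing a tuple $b$ trace out a subgraph $\Lambda^{min}_{Ab}$. The main theorem of [PS2] asserts that $b$ and $c$ are independent over $A$ exactly when the following holds (the terms are recalled in Section 6).

> **(B)** In some normalized JSJ decomposition, each block of $\Lambda^{min}_{Ab}$ meets each block of $\Lambda^{min}_{Ac}$ inside a disjoint union of envelopes of rigid vertices.

Our aim is a simpler proof of this description. **The statement as printed cannot be proved, since both implications have counterexamples** (Examples 1.1 and 6.2). We prove a corrected statement of the same scope, with no restriction on $A$ or on the tuples.

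Consider the edges at a $Z$-type vertex. Let $\sim_b$ be the equivalence relation on them generated by the pairs through which a loop of $b$ enters and leaves the vertex. An *alternating cycle* is a sequence of distinct edges $e_1,\dots,e_{2m}$, with $m\ge1$, such that
$$e_1\sim_b e_2\sim_c e_3\sim_b\dots\sim_b e_{2m}\sim_c e_1 .$$

**Theorem 1.** *Let $A\subseteq\mathbb F$ and let $b,c$ be finite tuples from $\mathbb F$. Then $b$ and $c$ are independent over $A$ if and only if $\mathbb F$ has a normalized JSJ decomposition $\Lambda$ relative to $A$ in which*

*(i) $\Lambda^{min}_{Ab}$ and $\Lambda^{min}_{Ac}$ share no trivially stabilized edge and no surface type vertex;*

*(ii) there is no alternating cycle at any $Z$-type vertex.*

**Corollary 2.** *If every $Z$-type vertex of the JSJ tree of $G$ has valence at most three, then $b$ and $c$ are independent over $A$ if and only if (B) holds.*

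Both counterexamples have valence four, so this bound cannot be raised. The first shows why it is not enough to compare blocks two at a time.

**Example 1.1.** Let $\mathbb F$ be free on $\zeta,t_1,t_2,t_3$, put $t_0=1$, and let $A=\langle t_i\zeta t_i^{-1}:0\le i\le3\rangle$. The JSJ decomposition has a base vertex with group $A$, joined by four edges $e_0,\dots,e_3$ to a vertex with group $\langle\zeta\rangle$, and $t_i=e_ie_0^{-1}$. Take
$$b=(b_1,b_2)=(t_1,\ t_3t_2^{-1}),\qquad c=(c_1,c_2)=(t_2t_1^{-1},\ t_3).$$
The blocks for $b$ are $e_0\cup e_1$ and $e_2\cup e_3$, and those for $c$ are $e_1\cup e_2$ and $e_3\cup e_0$ (see Example 6.1). A block for $b$ meets a block for $c$ in a single edge, so (B) holds.

However, $c_2=b_2c_1b_1$ is definable over $bc_1$. It is not algebraic over $Ac_1$, because the automorphism $t_3\mapsto t_3\zeta$ fixes $Ac_1$ and gives it an infinite orbit. So $c_2$ forks with $b$ over $Ac_1$, and hence $c$ forks with $b$ over $A$. The four edges form an alternating cycle.

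**Outline of the proof.** Let $\Gamma$ be the group of automorphisms of $G$ fixing $A$, and let $\Gamma_b$ consist of those which extend to automorphisms of $\mathbb F$ fixing $b$. All the model theory is in Proposition 2.4: independence over $A$ means independence over $G$, together with the condition that finitely many translates of $\Gamma_c\Gamma_b$ cover $\Gamma$.

Under (i) and (ii), every modular automorphism lies in $\Gamma_c\Gamma_b$. The reason is that a function on the edges of a forest is a sum of values at their endpoints. For the converse, Kurosh's theorem provides a decomposition adapted to each tuple. A shared surface or an alternating cycle in it prevents the covering.

We use no result of [PS2]. In particular we need neither its decomposition of tuples into sandwich terms nor its induction on subgraphs. We also avoid Theorem 2 of [PS1] and the curve complex.

Several ideas do come from these papers. They include normalized decompositions, the use of atomicity, the doubling argument in Proposition 2.4, and the appeal to the JSJ decomposition relative to $Ab$. Lemma 2.2 is standard stability theory, in the spirit of [PS1, Lemma 2.10]. Proposition 5.1 uses Guirardel's skeleton construction [Gu], and its conclusion is close to the description of extendable automorphisms in [GL1, Theorem 1.1].

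## 2 Stability

We write $b\perp_A c$ for forking independence. For forking calculus, definability of types, stationarity and canonical bases, see [Pi, Chapter 1].

For $B\subseteq\mathbb F$, let $\mathbb F_B$ be the smallest free factor containing $B$. It is preserved by the group $\mathrm{Aut}_B(\mathbb F)$ of automorphisms fixing $B$ pointwise. Throughout the paper,
$$G=\mathbb F_A,\qquad\Gamma=\mathrm{Aut}_A(G),\qquad\Gamma_b=\{\sigma|_G:\sigma\in\mathrm{Aut}_{Ab}(\mathbb F)\}.$$
The group $\Gamma_b$ can be computed in $\mathbb F_{Ab}$, or in any free group having $\mathbb F_{Ab}$ as a free factor.

**Fact 2.1.**

1. The group $\mathbb F$ is stable [Se2], and its nonabelian free factors are elementary subgroups [Se1, KM].
2. Tuples of $\mathbb F$ with the same type differ by an automorphism [PS0, OH].
3. If $\mathbb F_B$ is nonabelian, the orbit of any of its tuples under $\mathrm{Aut}_B(\mathbb F_B)$ is $B$-definable in $\mathbb F_B$ ([PS1, Theorem 5.3], [OH]).
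4. We have $b\perp_G c$ if and only if $\mathbb F=H*G*H'$ with $b\in H*G$ and $c\in G*H'$ [PS1, Theorem 1].

Item 3 passes to imaginaries. In particular, if $G$ is nonabelian and $\beta\in G^{eq}$, any imaginary of $G$ fixed by the stabilizer $\mathrm{Stab}(\beta)\le\Gamma$ lies in $\mathrm{dcl}^{eq}(A\beta)$.

**Lemma 2.2.** *Suppose $G$ is nonabelian and $\beta,\gamma\in G^{eq}$. Then $\beta\perp_A\gamma$ if and only if finitely many left translates of $\mathrm{Stab}(\gamma)\,\mathrm{Stab}(\beta)$ cover $\Gamma$.*

*Proof.* Let $\varphi(x,y)$ be a formula over $A$ defining the $\Gamma$-orbit of $(\beta,\gamma)$, and let $\psi(x)$ be $\exists y\,\varphi(x,y)$. Both formulas isolate complete types over $A$. For $\sigma\in\Gamma$, the formula $\varphi(x,\sigma\gamma)$ defines $\sigma\,\mathrm{Stab}(\gamma)\cdot\beta$. So the covering condition says that $\psi(x)$ implies a finite disjunction of such formulas.

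If it does, one of them belongs to a nonforking extension of $\mathrm{tp}(\beta/A)$. Its conjugate $\varphi(x,\gamma)$ then does not fork over $A$, and it isolates $\mathrm{tp}(\beta/A\gamma)$.

Conversely, suppose $\beta\perp_A\gamma$, and let $\beta'$ satisfy $\psi$ in a saturated model. By symmetry and invariance, $\varphi(\beta',y)$ does not fork over $A$. It therefore has a solution in the model $G^{eq}$, and this solution has the form $\sigma\gamma$. Compactness gives the finite disjunction. ∎

**Lemma 2.3.** *Suppose $G$ is nonabelian. There is $\beta\in G^{eq}\cap\mathrm{dcl}^{eq}(Ab)$ with $\mathrm{Stab}(\beta)=\Gamma_b$ and $b\perp_{A\beta}G$.*

*Proof.* Let $\bar g$ be a basis of $G$. The set $\Gamma_b\cdot\bar g$ is definable in $\mathbb F_{Ab}$ by Fact 2.1(3). It lies in $G$, so it is definable in $G$ by definability of types. Let $\beta$ be its canonical parameter.

Since $\Gamma$ acts freely on $\Gamma\cdot\bar g$, we have $\mathrm{Stab}(\beta)=\Gamma_b$. Thus $\mathrm{Aut}_{Ab}(\mathbb F_{Ab})$ fixes $\beta$, and $\beta\in\mathrm{dcl}^{eq}(Ab)$. Finally $\Gamma_b$ preserves $\mathrm{tp}(b/G)$, so it fixes the canonical base of this type. That canonical base therefore lies in $\mathrm{dcl}^{eq}(A\beta)$. ∎

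**Proposition 2.4.** *We have $b\perp_A c$ if and only if $b\perp_G c$ and finitely many left translates of $\Gamma_c\Gamma_b$ cover $\Gamma$.*

*Proof.* If $G$ is abelian, then $G\subseteq\mathrm{dcl}(A)$ and $\Gamma=1$, so there is nothing to prove. Otherwise let $\beta,\gamma$ be given by Lemma 2.3 for $b,c$. By Lemma 2.2, the covering condition means $\beta\perp_A\gamma$.

Suppose $b\perp_Gc$ and $\beta\perp_A\gamma$. From $b\perp_{A\beta}G$ and $b\perp_Gc$ we get $b\perp_{A\beta}c$. From $c\perp_{A\gamma}G$ and $\gamma\perp_A\beta$ we get $c\perp_A\beta$. Transitivity gives $b\perp_Ac$.

Suppose now $b\perp_Ac$. Then $\beta\perp_A\gamma$, which is the covering condition. Amalgamate $\mathbb F$ with a second copy of itself along $G$ to get a free group $\hat{\mathbb F}$, and let $c'$ be the second copy of $c$. Then $\Gamma_{c'}=\Gamma_c$ and $b\perp_Gc'$, so $b\perp_Ac'$ by the previous paragraph.

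The tuples $c,c'$ have the same type over $G$, hence over $\mathrm{acl}^{eq}(A)$. By stationarity they have the same type over $Ab$. Choose a finite $A_0\subseteq A$ with $\mathbb F_{A_0}=G$. By Fact 2.1(2), some automorphism of $\hat{\mathbb F}$ fixes $A_0b$ and takes $c'$ to $c$. It preserves $G$, so $b\perp_Gc$. ∎

## 3 Trees

Let $\Lambda$ be a graph of groups with base vertex $v_A$ and vertex groups $G_v$. We work in its *path group*, which is generated by the vertex groups and the edges, subject to the edge relations [Ser, §I.5]. A *path* is a product $g_0e_1^{\pm1}g_1\cdots e_k^{\pm1}g_k$ following an edge path of $\Lambda$. The fundamental group consists of the loops at $v_A$.

The vertices of the Bass–Serre tree are the cosets $wG_v$, for $w$ a path from $v_A$ to $v$. We also write $v_A$ for the coset $G_{v_A}$. A reduced word for a loop $g$ follows the projection of the segment $[v_A,gv_A]$.

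### 3.1 Normalized JSJ decompositions

Suppose $G$ is nonabelian. Let $\Lambda_A$ be the pointed cyclic JSJ decomposition of $G$ relative to $A$, and let $T_A$ be its tree. This is the tree of cylinders of the JSJ deformation space, with a base vertex $v_A$ fixed by $A$. When $\langle A\rangle$ is cyclic, $v_A$ is an additional vertex of valence one whose group is the centralizer of $A$. See [PS1, §4.1], which also covers infinitely generated $\langle A\rangle$.

We fix three conventions.

- If the additional vertex is not adjacent to a $Z$-type vertex, we subdivide its edge by one.
- As in [PS1], every surface is to be a once-punctured torus or to have Euler characteristic at most $-2$. To ensure this, a twice-punctured projective plane, whose mapping class group is finite, counts as rigid. A once-punctured Klein bottle is cut along its unique nonseparating two-sided simple closed curve, giving a rigid pair of pants and a new $Z$-type vertex.
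- We do not call $Z$-type vertices rigid.

**Fact 3.1** ([GL2, Theorem 9.18], [PS1, §4.1]; [Pe] for pseudo-Anosov maps).

1. Each vertex is rigid, of surface type, or of $Z$-type, and $v_A$ is rigid. The group of a $Z$-type vertex $z$ is infinite cyclic, say $\langle\zeta_z\rangle$.
2. Each edge $e$ goes from a rigid or surface type vertex, its *origin*, to a $Z$-type vertex $z$, its *terminus*. Its relation is $e^{-1}x_ee=\zeta_z^{d_e}$, where $x_e$ lies in the group of the origin and $d_e\geq1$. Distinct edges of $T_A$ with the same origin have stabilizers with trivial intersection.
3. The group of a surface type vertex $s$ is $\pi_1(\Sigma_s)$, where $\Sigma_s$ is a compact surface with boundary carrying a pseudo-Anosov map. The stabilizers of the edges at a lift of $s$ are exactly the maximal boundary subgroups.
4. The group $\Gamma$ permutes the conjugacy classes of surface type vertex groups, by isomorphisms induced by homeomorphisms.

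If $G$ is abelian, $\Lambda_A$ is a single vertex or a single edge, with all groups equal to $G$.

**Definition 3.2** (after [PS2]). A *normalized JSJ decomposition* of $\mathbb F$ relative to $A$ is a graph of groups decomposition $\Lambda$ of $\mathbb F$ obtained from the decomposition $\Lambda_A$ of $G$ by adding trivially stabilized edges. These go from $v_A$ to arbitrary vertices of $\Lambda_A$.

### 3.2 Modular automorphisms

We use two kinds of automorphisms of the path group of $\Lambda$. Generators which are not mentioned are fixed.

- Let $n$ be an integer function on the edges ending at $Z$-type vertices. The *twist* by $n$ sends each edge $e$ ending at $z$ to $e\,\zeta_z^{n(e)}$.
- Let $s$ be a surface type vertex, and let $\theta\in\mathrm{Aut}(G_s)$ be induced by a homeomorphism. Suppose that $\theta(x_e)=g_ex_eg_e^{-1}$, with $g_e\in G_s$, for each edge $e$ with origin $s$. We apply $\theta$ to $G_s$ and send each such $e$ to $g_ee$. These automorphisms form a group $K_s$.

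All of them fix $A$ and preserve $G$. The twists and the groups $K_s$ commute with one another. Taking $\Lambda=\Lambda_A$, with edge set $E$, we obtain a homomorphism
$$\rho:P=\mathbb Z^{E}\times\prod_sK_s\longrightarrow\Gamma .$$
We write elements of $P$ as $p=(n,h)$. Each $\rho(p)$ is the identity on $G_{v_A}$, and is a conjugation on the stabilizer of any vertex which is not of surface type.

**Fact 3.3** ([RS], [Le], [GL1, §§4–5], [PS1, §4]). The group $\rho(P)$ has finite index in $\Gamma$.

### 3.3 Turns

Write the coordinates of $b$ as reduced loops in a normalized decomposition $\Lambda$. Then $\Lambda^{min}_{Ab}$ is the union of $v_A$ and these loops. Each passage through a $Z$-type vertex $z$ is a subword $e\,\zeta_z^k\,e'^{-1}$, possibly with $e=e'$. We say that $b$ makes the *turn* $(e,e')$.

The relation $\sim_b$ of Theorem 1 is the equivalence relation generated by these turns on the set of all edges of $\Lambda$ ending at $z$. Note that every edge of an alternating cycle is crossed by both $b$ and $c$.

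If $G$ is abelian, it follows that (i) implies (ii). Since $G\subseteq\mathrm{dcl}(A)$, Theorem 1 and Corollary 2 are then restatements of Fact 2.1(4), the new edges being taken to be loops at $v_A$. From now on $G$ is nonabelian.

## 4 Proving independence

**Proposition 4.1.** *If a normalized JSJ decomposition satisfies (i) and (ii), then $b\perp_Ac$.*

*Proof.* The trivially stabilized edges give a basis of a free complement of $G$. By (i), $b$ and $c$ involve disjoint parts of this basis, so $b\perp_Gc$. By Proposition 2.4 and Fact 3.3, it remains to show that $\rho(P)\subseteq\Gamma_c\Gamma_b$.

Let $(n,h)\in P$. By (i) we can write $h=h_ch_b$, where $h_b$ is supported on surfaces avoided by $b$, and $h_c$ on surfaces avoided by $c$.

Extend $n$ by zero to the trivially stabilized edges. For each $Z$-type vertex $z$, form a bipartite graph whose vertices are the $\sim_b$-classes and the $\sim_c$-classes at $z$. Each edge of $\Lambda$ at $z$ gives an edge of this graph, joining its two classes. Condition (ii) says that the graph is a forest.

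We can therefore label its vertices by integers so that $n(e)$ is the sum of the labels at the ends of $e$: choose one label in each component and propagate. Thus $n=n_c+n_b$, where $n_b$ is constant on $\sim_b$-classes and $n_c$ is constant on $\sim_c$-classes.

The twist by $n_b$ fixes every subword $e\zeta_z^ke'^{-1}$ of $b$, so $(n_b,h_b)$ defines an automorphism of $\mathbb F$ fixing $Ab$. In the same way $(n_c,h_c)$ defines one fixing $Ac$. Their product restricts to $\rho(n,h)$ on $G$. ∎

## 5 Proving forking

### 5.1 The coefficients of a tuple

We first write $b$ as a word whose coefficients in $G$ are almost invariant under $\Gamma_b$.

**Proposition 5.1.** *There are a decomposition $\mathbb F=G*\langle t_1\rangle*\dots*\langle t_k\rangle$ and nontrivial finitely generated subgroups $C_0,\dots,C_r$ of $G$, with $r\le k$ and $A\subseteq C_0$, such that:*

1. *the tuple $b$ lies in $L=C_0*t_1C_1t_1^{-1}*\dots*t_rC_rt_r^{-1}*\langle t_{r+1}\rangle*\dots*\langle t_k\rangle$;*
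2. *each element of some finite index subgroup of $\Gamma_b$ is the identity on $C_0$, and agrees on each $C_i$ with conjugation by an element of $G$.*

*Proof.* We may assume $\mathbb F=\mathbb F_{Ab}$. Let $T'$ be the pointed JSJ tree of $\mathbb F$ relative to $Ab$, with base vertex $y_0$. In this proof stabilizers are taken in $\mathbb F$.

*Step 1: the part of $T'$ seen by $G$.* Let $Y\subseteq T'$ be the union of the fixed sets of the nontrivial elements of $G$. Collapsing the edges of $Y$ gives a $G$-tree with trivial edge stabilizers. The stabilizer in $G$ of the image of $y_0$ is a free factor containing $A$, so it is $G$. No nontrivial element of $G$ can fix another point. Hence $Y$ is the preimage of this point, and is a subtree containing $y_0$.

Edge stabilizers of $T'$ are cyclic and $G$ is malnormal. So translates $aY$ and $a'Y$ share no edge unless $aG=a'G$.

*Step 2: the free decomposition.* Remove from $T'$ the open edges of $\mathbb F\cdot Y$, and call the remaining components *pieces*. A piece meets a translate of $Y$ in at most one vertex. Now collapse each piece of $T'$ to a point, and replace each $aY$ by a cone on its vertices with apex $aG$. The result is a bipartite $\mathbb F$-tree $S$, in which a piece $X$ is adjacent to $aG$ when it meets $aY$.

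If $X\cap aY=\{y\}$, the corresponding edge of $S$ has stabilizer
$$\mathrm{Stab}(X)\cap aGa^{-1}=\mathrm{Stab}(y)\cap aGa^{-1}\ne1 .$$
If $X$ and $aY$ are disjoint, then $\mathrm{Stab}(X)\cap aGa^{-1}$ is trivial. Indeed it fixes the segment joining them, whereas nontrivial elements of $aGa^{-1}$ fix nothing outside $aY$.

Choose representatives $X_j$ of the orbits of pieces, each meeting $Y$, with $y_0\in X_0$. By Kurosh's theorem,
$$\mathrm{Stab}(X_j)=N_j*\mathop{\ast}_{a\in R_j}\big(\mathrm{Stab}(X_j)\cap aGa^{-1}\big).$$
Here $N_j$ is free, we may take $1\in R_j$, and the edges $(X_j,aG)$ for $a\in R_j$ represent the orbits of edges of $S$ at $X_j$.

In $S/\mathbb F$, the edges with $a=1$ form a maximal subtree, and the others have the elements $a$ as stable letters. The edge relations serve exactly to eliminate the factors $\mathrm{Stab}(X_j)\cap aGa^{-1}$ from the presentation. So $\mathbb F$ is the free product of $G$, the groups $N_j$, and the groups $\langle a\rangle$ for $a\in R_j\setminus\{1\}$.

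Let $t_1,\dots,t_r$ list $R_0\setminus\{1\}$, and let $t_{r+1},\dots,t_k$ list the other stable letters and bases of the $N_j$. For $1\le i\le r$, write $X_0\cap t_iY=\{t_iy_i\}$. For $0\le i\le r$, put $C_i=G\cap\mathrm{Stab}(y_i)$. This is a free factor of $\mathrm{Stab}(y_i)$, so it is finitely generated. Since $Ab$ fixes $y_0$, we have $A\subseteq C_0$ and $b\in\mathrm{Stab}(X_0)\subseteq L$.

*Step 3: each $C_i$ fixes a vertex which is not of surface type.* Suppose $y_i$ is of surface type, with surface $\Sigma$. The piece $X_0$ contains the distinct vertices $t_iy_i$ and $y_0$, so some edge at $y_i$ is not in $Y$. Its stabilizer meets $G$ trivially, so $C_i$ has infinite index in $\pi_1(\Sigma)$. The compact core of the corresponding cover therefore has a boundary component which is not in the boundary of the cover.

Suppose $C_i$ is not cyclic. An essential arc with both ends on that component gives a nontrivial free splitting of $C_i$, in which the stabilizers of the edges of $Y$ at $y_i$ are elliptic. Refine $Y$ by this splitting and collapse the old edges. We obtain a nontrivial free splitting of $G$ relative to $A$, which is impossible.

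So $C_i$ is cyclic. As $Y$ has an edge at $y_i$, the group $C_i$ lies in a boundary subgroup, and fixes a $Z$-type vertex.

Item 2 now follows from Fact 3.3, applied to $\mathbb F$ and $Ab$. The conjugating elements lie in $G$ by malnormality. ∎

### 5.2 A decomposition adapted to a tuple

A *lift* of $p\in P$ is a pair $f=(g,p)\in G\rtimes P$. It acts on paths issuing from $v_A$ by $f(w)=g\,p(w)$, and hence on $T_A$. This action is equivariant for the automorphism $f_*=\mathrm{Conj}(g)\circ\rho(p)$.

If $f$ fixes a $Z$-type vertex $wG_z$, then $f(w)=w\zeta_z^m$ for an integer $m$ independent of the representative $w$. We call $m$ the *shift* of $f$ at this vertex. In this case $f_*$ is the identity on the stabilizer of the vertex.

We say that $f$ *pins* an edge of $T_A$ if it fixes the edge and one of the following holds:

- $f$ fixes a second edge with the same origin;
- the origin is $av_A$ for some $a\in G$ with $f(a)=a$.

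**Lemma 5.2.** *Suppose a lift $f$ of $p=(n,h)$ pins an edge lying over $e$. Then the shift of $f$ at the terminus of that edge depends only on $p$ and $e$. If the origin of $e$ is rigid, the shift is $n(e)$.*

*Proof.* Let the edge join $wG_u$ to $weG_z$, and write $f(w)=wy$ with $y\in G_u$.

Suppose $u$ is rigid. Then $f$ acts on the edges at $wG_u$ as $wyw^{-1}$ does. So $y=1$, by Fact 3.1(2) in the first case of the definition and directly in the second. Thus $f(we)=we\,\zeta_z^{n(e)}$.

Suppose $u$ is of surface type, and let $\theta,g_e$ be the data of $h$ at $u$. Then $f(we)=w\,yg_e\,e\,\zeta_z^{n(e)}$. Since the edge is fixed, $yg_e=x_e^{j}$ for some $j$, and the shift is $n(e)+jd_e$.

The automorphism $\theta_e=\mathrm{Conj}(g_e^{-1})\circ\theta$ fixes $x_e$ and depends only on $p$ and $e$. As $f$ fixes a second edge, the automorphism $\psi_j=\mathrm{Conj}(x_e^j)\circ\theta_e=\mathrm{Conj}(y)\circ\theta$ preserves a second maximal boundary subgroup. We show that at most one integer $j$ has this property.

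Maximal boundary subgroups correspond to boundary lines of the universal cover of $\Sigma_u$. The lines other than that of $x_e$ are linearly ordered by their position along it. The maps $\psi_j$ come from homeomorphisms commuting with $x_e$, so they preserve this order. Every $\langle x_e\rangle$-orbit is unbounded in both directions.

Suppose $\psi_j$ fixes a line $\ell$ and $\psi_{j'}$ fixes a line $\ell'$. Then $\ell'$ lies between two $\langle x_e\rangle$-translates of $\ell$, both fixed by $\psi_j$. So all the lines $\psi_j^N(\ell')=x_e^{N(j-j')}\ell'$ lie between them, which forces $j=j'$. ∎

A *curve on $s$* will mean the conjugacy class in $G$ of a nonperipheral element of the surface group $G_s$. Such an element fixes just one vertex of $T_A$. A curve therefore determines $s$ and a free homotopy class of closed curves in $\Sigma_s$, not necessarily simple.

**Proposition 5.3.** *For every tuple $b$ there is a normalized JSJ decomposition of $\mathbb F$ in which:*

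*(a) no turn of $b$ pairs a trivially stabilized edge with a different edge;*

*(b) every surface type vertex of $\Lambda^{min}_{Ab}$ carries a curve with finite $\Gamma_b$-orbit;*

*(c) if $e\sim_be'$ are edges of $\Lambda_A$ with rigid origins, then $n(e)=n(e')$ whenever $\rho(n,h)\in\Gamma_b$.*

*Proof.* Take $t_i$ and $C_i$ from Proposition 5.1. Let $T_0\subseteq T_A$ be the convex hull of $C_0v_A$. For $1\le i\le r$, define a subtree $T_i$ and a vertex $u_i\in T_i$ as follows.

- If $C_i$ is not elliptic in $T_A$, let $T_i$ be its minimal subtree, and choose $u_i$ not of $Z$-type.
- If $C_i$ is elliptic, let $T_i=\{u_i\}$ be a fixed vertex, chosen not of surface type if possible.

For $i>r$, put $u_i=v_A$. Let $\Lambda$ be the normalized decomposition whose $i$-th new edge lifts to an edge from $v_A$ to $t_iu_i$.

Write a coordinate of $b$ in normal form in the free product $L$, and replace each syllable by its reduced loop. A syllable in $C_0$ follows a segment of $T_0$. A syllable in $t_iC_it_i^{-1}$ crosses the $i$-th new edge, follows a segment of $T_i$ between translates of $u_i$, and crosses back. The other syllables follow loops at $v_A$.

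Consecutive syllables belong to different factors, so the resulting word is reduced. Hence $b$ visits only vertices in the images of the $T_i$. Moreover, each turn of $b$ either pairs a new edge with itself, or is the image of two edges of some $T_i$ with the same terminus. This proves (a).

Let $Q\le\rho^{-1}(\Gamma_b)$ be the preimage of the finite index subgroup in Proposition 5.1(2). We claim that, after passing to a finite index subgroup of $Q$, every $p\in Q$ has for each $i$ a lift which pins all the edges of $T_i$.

For $i=0$, take the lift $(1,p)$. It fixes every element of $C_0$, and any leaf of $T_0$ lies in $C_0v_A$.

For $i\geq1$ we may assume $C_i$ is not elliptic. Then $T_i$ has no leaves, so it suffices to fix $T_i$ pointwise. The lifts $f$ of elements of $Q$ for which $f_*$ is the identity on $C_i$ form a group mapping onto $Q$. Each such $f$ commutes with $C_i$, so its fixed set or axis contains $T_i$. If $T_i$ is not a line, $f$ therefore fixes it pointwise.

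If $T_i$ is a line, these lifts act on it by translations. The group $C_i$ acts faithfully on the line, by Fact 3.1(2), and is torsion-free. So it is generated by a hyperbolic element $a$, and $(a,1)$ is one of our lifts. Those $p$ having such a lift whose translation length is divisible by that of $a$ form a finite index subgroup of $Q$. Multiplying the lift by a power of $(a,1)$ makes it fix $T_i$. This proves the claim.

We now prove (c). Let $p=(n,h)\in Q$. Lemma 5.2 assigns a number $m_p(e)$ to each edge $e$ in the image of some $T_i$. The two edges of a turn in $T_i$ have the same terminus, so they receive the same number. Thus $m_p$ is constant on $\sim_b$-classes, and $n(e)=n(e')$ for the edges in (c). The homomorphism $(n,h)\mapsto n(e)-n(e')$ vanishes on a finite index subgroup of $\rho^{-1}(\Gamma_b)$, and hence on all of it.

For (b), let $\tilde s$ be a surface type vertex of some $T_i$. If $T_i=\{\tilde s\}$, then $C_i$ lies in no boundary subgroup, so it contains a nonperipheral element. Otherwise $T_i$ has two edges at $\tilde s$. Their stabilizers generate a nonabelian group, which contains a nonperipheral element, and this element is fixed by $f_*$ for every lift $f$ fixing $T_i$. In both cases we get a curve fixed by $\rho(Q)$, which has finite index in $\Gamma_b$. ∎

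### 5.3 End of the proof

We need two classical facts. The first is B. H. Neumann's lemma [Ne]: no group is a finite union of cosets of subgroups of infinite index. The second concerns the geometric intersection number $i$.

**Fact 5.4.** If $\phi$ is a pseudo-Anosov map of a compact surface and $\alpha,\alpha'$ are essential nonperipheral closed curves, then $i(\phi^k\alpha,\alpha')\to\infty$ as $k\to\infty$.

For simple curves on orientable surfaces this is due to Thurston [FLP, Exposé 12]. The general case follows from it. We may assume that $\alpha,\alpha'$ are not proper powers. By [Sc] there is a finite characteristic orientable cover in which all their elevations are simple, and $\phi$ lifts to a pseudo-Anosov map of this cover. The intersection number of two elevations is at most the degree of the cover times that of the curves below.

**Proposition 5.5.** *If $b\perp_Ac$, some normalized JSJ decomposition satisfies (i) and (ii), as well as property (a) of Proposition 5.3 for both tuples.*

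*Proof.* By Proposition 2.4 and Fact 2.1(4), $\mathbb F=H*G*H'$ with $b\in H*G$ and $c\in G*H'$. Apply Proposition 5.3 to $b$ in $H*G$ and to $c$ in $G*H'$, and add both families of new edges to $\Lambda_A$. This gives a normalized decomposition $\Lambda$ of $\mathbb F$. In it, (a), (b) and (c) hold for both tuples, and they share no trivially stabilized edge.

Proposition 2.4 also gives the following.

> $(*)$ If subgroups $\Delta,\Delta'$ of $\Gamma$ contain finite index subgroups of $\Gamma_b,\Gamma_c$ respectively, then $\Gamma$ is a finite union of sets $x\Delta'\Delta y$ with $x,y\in\Gamma$.

*There is no shared surface.* Suppose there is one. By (b), it carries curves $\alpha,\alpha'$ such that $(*)$ applies to $\Delta=\mathrm{Stab}(\alpha)$ and $\Delta'=\mathrm{Stab}(\alpha')$. Choose $\phi\in\rho(P)$ which is pseudo-Anosov on every surface of $\Lambda_A$.

Some set $x\Delta'\Delta y$ contains $\phi^k$ for infinitely many $k>0$. For these $k$, the pair $(\phi^ky^{-1}\alpha,\ x\alpha')$ is in the $\Gamma$-orbit of $(\alpha,\alpha')$. By Fact 3.1(4), its two curves lie on a common surface and have intersection number $i(\alpha,\alpha')$. This contradicts Fact 5.4, and proves (i).

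*There is no alternating cycle.* Suppose $e_1,\dots,e_{2m}$ is one. Its edges are crossed by both tuples, so by (i) they belong to $\Lambda_A$ and have rigid origins. Since they are distinct, the homomorphism
$$\omega:P\to\mathbb Z,\qquad\omega(n,h)=\sum_{j=1}^{2m}(-1)^jn(e_j)$$
is onto. By (c), it vanishes on $\rho^{-1}(\Gamma_b)$ and on $\rho^{-1}(\Gamma_c)$, and in particular on $\ker\rho$.

Hence $\Delta=\rho(\ker\omega)$ has infinite index in $\Gamma$, and it contains $\Gamma_b\cap\rho(P)$ and $\Gamma_c\cap\rho(P)$. By $(*)$, $\Gamma$ is a finite union of cosets $x\Delta y=(x\Delta x^{-1})xy$. This contradicts Neumann's lemma, and proves (ii). ∎

Propositions 4.1 and 5.5 together prove Theorem 1.

## 6 Blocks and envelopes

We recall the terms appearing in (B). In the tree of $\Lambda$, let $T^{min}_{Ab}$ be the convex hull of $\langle A,b\rangle v_A$. Consider the segments in it which join two translates of $v_A$ and contain no other, and project them to $\Lambda$. Call two projections related if they share an edge, or share a vertex which is neither $v_A$ nor of $Z$-type. A *block* is the union of a class of the equivalence relation so generated. The blocks cover $\Lambda^{min}_{Ab}$.

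An *envelope* of a rigid vertex of $\Lambda_A$ is a star of edges of $\Lambda_A$ at that vertex, no two of which end at the same $Z$-type vertex. A lone $Z$-type vertex is also an envelope. As in the proofs of [PS2], envelopes are understood to contain no surface type vertex. So a subgraph lies in a disjoint union of envelopes exactly when it contains no trivially stabilized edge, no surface type vertex, and no two edges ending at the same $Z$-type vertex.

*Proof of Corollary 2.* Suppose $\Lambda$ is as in (B). Then (i) holds. An alternating cycle would consist of edges of $\Lambda_A$ at one vertex, so it would have length two. The two edges of a turn lie in a common block, and therefore so do any two distinct $\sim_b$-equivalent edges. The same is true for $c$. The two edges of the cycle would then lie in a block for $b$ and in a block for $c$, contrary to (B). So $b\perp_Ac$ by Theorem 1.

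Conversely, suppose $b\perp_Ac$ and take $\Lambda$ from Proposition 5.5. Suppose both tuples cross two distinct edges $e,e'$ of $\Lambda_A$ ending at $z$. By (a), each of $e,e'$ occurs in a turn of $b$ which is the image of two distinct edges of $T_A$ at a fixed lift of $z$. That lift has valence at most three, so the two pairs of edges intersect, and $e\sim_be'$. In the same way $e\sim_ce'$, which contradicts (ii). So the whole of $\Lambda^{min}_{Ab}\cap\Lambda^{min}_{Ac}$ lies in a disjoint union of envelopes. ∎

**Example 6.1 (condition (B) is not sufficient).** We complete Example 1.1. A free factor containing $A$ contains each $t_i$, by malnormality, so $G=\mathbb F$. Both vertex groups of the given splitting are elliptic in every splitting relative to $A$. It is therefore a JSJ decomposition, and it is its own tree of cylinders.

Let $\tilde z$ be the $Z$-type vertex fixed by $\zeta$. The tree $T^{min}_{Ab}$ is the union of the $\langle A,b\rangle$-translates of two segments of length two. They project to $e_0\cup e_1$ and $e_2\cup e_3$, and have midpoints $t_1\tilde z$ and $t_3\tilde z$.

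The homomorphism $\mathbb F\to\mathbb Z$ which kills $\zeta,t_1$ and sends $t_2,t_3$ to $1$ vanishes on $\langle A,b\rangle$. It shows that these midpoints are in different $\langle A,b\rangle$-orbits. So the blocks for $b$ are as stated. For $c$, kill $\zeta,t_3$ and send $t_1,t_2$ to $1$.

This example contradicts [PS2, Proposition 4.3]. That proposition is deduced from [PS2, Proposition 4.1], whose hypothesis concerns the whole of $\Lambda^{min}_{Ab}$ and not only its blocks.

**Example 6.2 (condition (B) is not necessary).** Let $G$ be free on $\zeta,t_1,t_2,t_3$, and let $U=\langle t_i\zeta t_i^{-1}:0\le i\le3\rangle$. Let $w$ be a cyclically reduced word in these four generators of $U$ which contains every reduced word of length three. By [CM], $U$ has no free or cyclic splitting relative to $w$.

Take $A=\{w\}$. Then $G$ is freely indecomposable relative to $A$. The decomposition $\Lambda_A$ is the splitting of Example 1.1, with $U$ now an ordinary rigid vertex to which the base vertex is attached. In $\mathbb F=G*\langle q\rangle*\langle q'\rangle$, let
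$$b=(q\,t_1\,q^{-1},\ q\,t_3t_2^{-1}q^{-1}),\qquad c=q'\,t_2t_1^{-1}q'^{-1}.$$
Attach the edges for $q$ and $q'$ at $U$. The turns of $b$ are $(e_1,e_0)$ and $(e_3,e_2)$, and the only turn of $c$ is $(e_2,e_1)$. Hence $b\perp_Ac$ by Theorem 1.

In any normalized decomposition, however, $T^{min}_{Ab}$ contains the axes of the coordinates of $b$, which cover $e_0,\dots,e_3$. These edges all meet the vertex $U$, so they lie in one block. Similarly one block for $c$ contains $e_1$ and $e_2$. These two blocks share two edges at a $Z$-type vertex, so (B) fails.
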